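\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.3in]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\,\textup{d}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\eps}{\varepsilon}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{assumption}{Assumption}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\title[Global existence and decay for the JMGT equation with memory]{A short proof of global existence and decay for nonlinear sound waves with memory and thermal relaxation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the Jordan--Moore--Gibson--Thompson equation with exponentially fading memory on the whole space. Nikoli\'c and Said-Houari showed that it is locally solvable in two and three dimensions, and that small three-dimensional solutions are global and decay polynomially. We give a short, self-contained proof. An exponential weight turns each Fourier mode of the linearized problem into a solution of an equation of the same type, so that decay follows from boundedness of the basic energy. One contraction then gives both local and global existence, and a linear inequality gives the decay rates. The $L^1$ norm of the data need not be small.
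\end{abstract}

\maketitle

\section{Introduction}

The intense sound waves used in medical ultrasound propagate nonlinearly, and they are attenuated by thermal and molecular relaxation in the medium. A model that accounts for these effects is the Jordan--Moore--Gibson--Thompson (JMGT) equation with memory,
\begin{equation}\label{JMGT}
\tau\psi_{ttt}+\psi_{tt}-c^2\Delta\psi-b\Delta\psi_t+\int_0^t g(s)\Delta\psi(t-s)\dd s=(k\psi_t^2)_t .
\end{equation}
Nikoli\'c and Said-Houari~\cite{NS} studied its Cauchy problem in the subcritical case $b>\tau c^2$. Their main result is that small data in $\R^3$ give global solutions, which decay at the rates of the heat equation under an additional $L^1$ assumption. The proof uses a semigroup on a history space, a Lyapunov functional assembled from five functionals, and a continuation argument. The rates require in addition the linear decay theorem of~\cite{BS} and a second bootstrap.

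The purpose of this paper is to prove the same result from a single scalar energy estimate. Two observations make this possible.

First, \emph{for the linearized equation, boundedness implies decay}. Multiply the Fourier mode of frequency $\xi$ by $e^{\eps t}$, where $\eps=\kappa\min\{1,|\xi|^2\}$. The product solves an equation of the same form, whose coefficients are close to the original ones uniformly in $\xi$ when $\kappa$ is small. Subcriticality is an open condition, so the basic energy of the new equation is bounded. This is already the required decay estimate, and no correcting functionals are needed.

Second, \emph{the nonlinearity $2k\psi_t\psi_{tt}$ is a bounded factor times $\psi_{tt}$}. In $\R^3$, the linear evolution of $\psi_{tt}$ decays at the integrable rate $(1+t)^{-5/4}$. Hence Duhamel's formula can be solved on $[0,\infty)$ in one step, and the decay rates follow from an inequality that is linear in the weighted norm.

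Sections~\ref{Sec:Setting} and~\ref{Sec:Prelim} contain the assumptions, the related work, and the standard tools. All linear estimates are proved in Section~\ref{Sec:Energy}. Section~\ref{Sec:Local} carries out the contraction argument, and Sections~\ref{Sec:Global} and~\ref{Sec:Decay} treat the long-time behavior in $\R^3$.

The main results are Theorem~\ref{Thm:Global} on global existence and Theorem~\ref{Thm:Decay} on decay. They contain Theorems~6.2 and~7.1 of~\cite{NS}, respectively. Local solvability for large data in $\R^2$ and $\R^3$ comes with the same proof; see Theorem~\ref{Thm:Local}.

\section{Problem setting}\label{Sec:Setting}

In \eqref{JMGT}, $\psi=\psi(x,t)$ is the acoustic velocity potential, $x\in\R^n$, and $n\in\{2,3\}$. The constants $\tau>0$ and $c>0$ are the thermal relaxation time and the speed of sound, and $k\in\R$ measures the nonlinearity; see~\cite{Jordan,NS} for the modeling. As in~\cite{NS}, the coefficient of $\psi_{tt}$ has been normalized to one. We always assume the subcritical condition
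\begin{equation}\label{subcritical}
b>\tau c^2,
\end{equation}
and we prescribe
\begin{equation}\label{data}
(\psi,\psi_t,\psi_{tt})|_{t=0}=\Psi_0=(\psi_0,\psi_1,\psi_2).
\end{equation}

\subsection{Memory kernel}
The hypotheses on $g$ are those of~\cite{NS}.

\begin{assumption}
The kernel has the following properties.
\begin{enumerate}
\item[(G1)] $g\in W^{1,1}(\R^+)$, and $g'$ is locally absolutely continuous on $\R^+=(0,\infty)$.
\item[(G2)] $g\ge0$ and $c_g^2:=c^2-\int_0^\infty g(s)\dd s>0$.
\item[(G3)] $g'\le-\zeta g$ for some $\zeta>0$.
\item[(G4)] $g''\ge0$ almost everywhere.
\end{enumerate}
\end{assumption}

In~\cite{NS}, condition (G1) is printed with the words ``almost continuous''. We read this as absolute continuity, which is what the integrations by parts in that paper use; cf.~\cite[Section 3]{CLP}. By (G3), we have $g(s)\le g(0)e^{-\zeta s}$. The further requirement $g\not\equiv0$ of~\cite{NS} will not be needed.

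\subsection{Previous work}
On bounded domains, exponential stability of the linear subcritical equation was proved in~\cite{KLM} without memory and in~\cite{LW} with memory. The critical case is treated in~\cite{DLP}, and nonconvex kernels in~\cite{CLP}. On $\R^n$, linear decay rates were obtained by the energy method in Fourier space, in~\cite{PS} without memory and in~\cite{BS} with memory. The nonlinear Cauchy problem without memory was solved in~\cite{RS}. The method of~\cite{NS} was extended to a gradient nonlinearity in~\cite{NS2}. We refer to~\cite{Kal} for a recent survey.

Several of our ingredients come from earlier work. The basic energy is that of~\cite{DLP,NS}, which rests on the history variable of Dafermos~\cite{Daf}. Lemma~\ref{Lem:Memory} is its dissipation identity with the squares completed, under a sign condition of the kind used in~\cite{CLP}. The first estimate of Proposition~\ref{Prop:Mode} is essentially \cite[Proposition 4.1]{BS}, and the second appears for small $\tau$ in \cite[Section 7.1]{NS}. Exponential weights are a classical device for equations with memory; see, for example,~\cite{CS,MR}. The passage from Fourier estimates to decay rates goes back to Matsumura~\cite{Mat}. For the JMGT equation without memory, Duhamel's formula is combined with a contraction in time-weighted spaces in~\cite{CG,CT}.

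Our contribution is to use a frequency-dependent weight in place of the Lyapunov functionals, and to reduce the nonlinear theory to the two inequalities \eqref{Duhamel_bounds} below. No result of the papers just mentioned is used in the proofs.

\section{Preliminaries and notation}\label{Sec:Prelim}

\subsection{Notation}
We write $x\lesssim y$ if $x\le Cy$ with a constant depending only on $n,\tau,b,c,k$, and $g$, and $x\approx y$ if also $y\lesssim x$. A hat denotes the Fourier transform in space, and $(g*y)(t)=\int_0^tg(s)y(t-s)\dd s$. The time interval $I_T$ is $[0,T]$ if $T<\infty$, and $[0,\infty)$ if $T=\infty$.

\subsection{Functional spaces}
The phase space is
\[
\HH=\{\Psi=(\psi,v,w):\ \nabla\psi\in H^1(\R^n),\ v\in H^2(\R^n),\ w\in H^1(\R^n)\}.
\]
Here $\psi$ is taken modulo constants, and $\hat\psi(\xi)$ is defined for $\xi\neq0$ by $i\xi\hat\psi=\widehat{\nabla\psi}$. With each $\Psi\in\HH$ we associate the vector
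\[
U=(v+\tau w,\ \nabla(\psi+\tau v),\ \nabla v)
\]
and the quantities
\[
|\Psi|_*=\|\nabla U\|_{L^2}+\|w\|_{L^2},\qquad
\|\Psi\|_\HH=\|U\|_{L^2}+|\Psi|_*,\qquad
\Lambda(\Psi)=\|U\|_{L^1}+\|\Psi\|_\HH .
\]
The last one may be infinite. Since $\tau|\hat w|\le2|\hat U|$ for $|\xi|\ge1$, we have $\|w\|_{H^1}\lesssim|\Psi|_*$. It follows that
\begin{equation}\label{norms}
\begin{aligned}
|\Psi|_*&\approx\|\nabla^2\psi\|_{L^2}+\|\nabla v\|_{H^1}+\|w\|_{H^1},\\
\|\Psi\|_\HH&\approx\|\nabla\psi\|_{H^1}+\|v\|_{H^2}+\|w\|_{H^1}.
\end{aligned}
\end{equation}
In particular, $\HH$ is complete.

For $\Psi_0\in\HH$, a \emph{solution} on $I_T$ is a function $\psi$ with
\begin{equation}\label{class}
\psi-\psi_0\in C^1(I_T;H^2)\cap C^2(I_T;H^1)\cap C^3(I_T;L^2)
\end{equation}
that satisfies \eqref{JMGT} in $L^2$ and attains the data \eqref{data}. We then write $\Psi=(\psi,v,w)=(\psi,\psi_t,\psi_{tt})$. If $\psi_0$ lies in $H^2(\R^n)$ or in $\dot H^1(\R^3)$, as in~\cite{NS}, then by \eqref{class} $\psi$ is a $C^1$ function of time with values in the same space.

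\subsection{Auxiliary results}
H\"older's inequality and the embeddings $H^2\subset L^\infty$ and $H^1\subset L^4$ give
\begin{equation}\label{product}
\|vw\|_{L^1}+\|vw\|_{H^1}\lesssim\|v\|_{H^2}\|w\|_{H^1}.
\end{equation}
For $0\le p\le 5/4$, we have
\begin{equation}\label{convolution}
\int_0^t(1+t-s)^{-p}(1+s)^{-5/4}\dd s\lesssim(1+t)^{-p}.
\end{equation}
Indeed, up to a constant, the integrand is at most $(1+t)^{-p}(1+s)^{-5/4}$ for $s\le t/2$, and at most $(1+t)^{-p}(1+t-s)^{-5/4}$ for $s\ge t/2$.

We also use variation of constants for linear Volterra systems~\cite[Chapter 3]{GLS}. Let $A$ be a matrix, and let the matrix kernel $a$ and the vector $f$ be locally integrable. Then $x'=Ax+a*x+f$ has exactly one locally absolutely continuous solution for each $x(0)$, namely
\begin{equation}\label{VoC}
x(t)=R(t)x(0)+\int_0^tR(t-s)f(s)\dd s ,
\end{equation}
where $R$ is the $C^1$ matrix solution of $R'=AR+a*R$, $R(0)=\mathrm{Id}$. By Gronwall's inequality, $R$ depends continuously on $A$ and $a$.

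\section{Energy estimates for the linearized equation}\label{Sec:Energy}

For $k=0$, the Fourier transform turns \eqref{JMGT} into the scalar equations
\begin{equation}\label{mode}
\tau y'''+y''+r^2(c^2y+by'-g*y)=0,\qquad r=|\xi|>0 .
\end{equation}

\subsection{The memory term}
We first show that the memory term can release only a bounded amount of energy.

\begin{lemma}\label{Lem:Memory}
Let $\sigma>0$. Assume that $K$ satisfies \textup{(G1)} and
\begin{equation}\label{K_signs}
K\ge0,\qquad K'\le0,\qquad K'-\sigma K''\le0\quad\text{a.e.},
\end{equation}
and put $m=\int_0^\infty K(s)\dd s$. Then, for real $Y\in C^2([0,T])$ and $Z=Y+\sigma Y'$,
\begin{equation}\label{memory}
2\int_0^T(mZ-K*Y)Z'\dd t\ \ge\ -mZ(0)^2-\sigma K(0)Y(0)^2 .
\end{equation}
\end{lemma}

\begin{proof}
Replacing $K$ by $K(\cdot+\theta)$ preserves the hypotheses, and both sides of \eqref{memory} converge as $\theta\downarrow0$. We may thus assume that $K'$ is absolutely continuous up to $s=0$. Then $K''\in L^1(\R^+)$, because $\sigma K'-K$ is nondecreasing and nonpositive.

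Extend $Y$ by zero to negative times and set
\[
H(t)=\int_{-\infty}^t\Big[K(t-s)\big(Z(t)-Y(s)\big)^2-\sigma K'(t-s)\big(Y(t)-Y(s)\big)^2\Big]\dd s\ \ge0 .
\]
Write $\eta(s)=Y(t)-Y(t-s)$, so that $Z(t)-Y(t-s)=\eta(s)+\sigma Y'(t)$. Leibniz's rule gives, with all integrals taken over $s\in\R^+$,
\[
H'=\sigma^2K(0)Y'^2+\int K'(\eta+\sigma Y')^2+2Z'\int K(\eta+\sigma Y')-\sigma\int K''\eta^2-2\sigma Y'\int K'\eta .
\]
Expand the square and use $\int K'=-K(0)$ and $\int K(\eta+\sigma Y')=mZ-K*Y$. What remains is
\[
H'=2(mZ-K*Y)Z'+\int(K'-\sigma K'')\eta^2\ \le\ 2(mZ-K*Y)Z' .
\]
Since $H(T)\ge0$ and $H(0)=mZ(0)^2+\sigma K(0)Y(0)^2$, integration in time proves \eqref{memory}.
\end{proof}

\subsection{Decay of the Fourier modes}
The next result is the key step.

\begin{proposition}\label{Prop:Mode}
There is $\kappa>0$, depending only on $\tau,b,c$, and $g$, with the following property. Let $y$ solve \eqref{mode}, and set
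\[
\eps=\kappa\min\{1,r^2\},\qquad u=\big(y'+\tau y'',\ r(y+\tau y'),\ ry'\big).
\]
Then, uniformly in $r>0$ and $t\ge0$,
\begin{equation}\label{mode_decay}
|u(t)|\lesssim e^{-\eps t}|u(0)|,\qquad
|y''(t)|\lesssim re^{-\eps t}|u(0)|+e^{-t/\tau}|y''(0)| .
\end{equation}
\end{proposition}

\begin{proof}
The coefficients of \eqref{mode} are real, so we may take $y$ real.

\smallskip\noindent\textbf{The weighted equation.}
Put $Y(t)=e^{\eps t}y(t)$ and $K(s)=e^{\eps s}g(s)$. Since $e^{\eps t}y'=Y'-\eps Y$ and $e^{\eps t}(g*y)=K*Y$, we obtain
\begin{equation}\label{shifted}
\tau Y'''+\alpha Y''+r^2(\gamma Y+\beta Y'-K*Y)=0,
\end{equation}
where
\[
\alpha=1-3\tau\eps,\qquad
\beta=b-(2-3\tau\eps)\frac{\eps}{r^2},\qquad
\gamma=c^2-b\eps+(1-\tau\eps)\frac{\eps^2}{r^2}.
\]
Let $\sigma=\tau/\alpha$ and $m=\int_0^\infty K(s)\dd s$. Both $\eps$ and $\eps/r^2$ are at most $\kappa$, and $g$ decays exponentially. Hence, uniformly in $r$,
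\[
\gamma-m\to c_g^2>0,\qquad \beta-\sigma\gamma\to b-\tau c^2>0\qquad\text{as }\kappa\to0 .
\]
Fix $\kappa\le\min\{\zeta/2,\,1/(7\tau)\}$ so small that these two numbers are at least half of their limits. Then $4/7\le\alpha\le1$ and $\sigma\eps\le1/4$. By (G3) and (G4), we have $K'=e^{\eps s}(g'+\eps g)\le0$ and
\[
K'-\sigma K''=e^{\eps s}\big[(1-2\sigma\eps)g'+\eps(1-\sigma\eps)g-\sigma g''\big]\le e^{\eps s}\big(\tfrac12g'+\eps g\big)\le0 .
\]
Also $K\in W^{1,1}(\R^+)$, since $K$ is monotone and $0\le K\le g(0)e^{-\zeta s/2}$. Thus Lemma~\ref{Lem:Memory} applies to $K$.

\smallskip\noindent\textbf{Boundedness of its energy.}
With $Z=Y+\sigma Y'$, equation \eqref{shifted} reads
\[
\alpha Z''+r^2\big[(\gamma-m)Z+(\beta-\sigma\gamma)Y'+(mZ-K*Y)\big]=0 .
\]
Multiplying by $2Z'=2(Y'+\sigma Y'')$, we find that
\[
E=\alpha Z'^2+r^2\big[(\gamma-m)Z^2+\sigma(\beta-\sigma\gamma)Y'^2\big]\ \approx\ |(rY,\,rY',\,\alpha Z')|^2
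\]
satisfies
\[
E'+2r^2(mZ-K*Y)Z'=-2r^2(\beta-\sigma\gamma)Y'^2\le0 .
\]
Lemma~\ref{Lem:Memory} therefore gives
\begin{equation}\label{E_bounded}
E(t)\le E(0)+r^2\big[mZ(0)^2+\sigma g(0)Y(0)^2\big]\lesssim E(0).
\end{equation}

\smallskip\noindent\textbf{Removing the weight.}
We compute
\[
e^{-\eps t}(rY,\,rY',\,\alpha Z')=\big(ry,\ \ ry'+\eps ry,\ \ y'+\tau y''-\tau\eps y'+(1-2\tau\eps)\eps y\big).
\]
This is the image of $(ry,\,ry',\,y'+\tau y'')$ under a triangular matrix with unit diagonal. The entries of this matrix are bounded uniformly in $r$, because $\eps\le\kappa\min\{1,r\}$. Hence $E(t)\approx e^{2\eps t}|u(t)|^2$, and \eqref{E_bounded} is the first estimate in \eqref{mode_decay}.

That estimate and \eqref{mode} yield
\[
|\tau y'''+y''|=r^2|c^2y+by'-g*y|\lesssim(c^2+b+m)\,re^{-\eps t}|u(0)| .
\]
Solving this first-order equation for $y''$ and using $\eps\le1/(7\tau)$, we obtain the second estimate.
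\end{proof}

\subsection{Estimates in physical space}
For $\Psi_0\in\HH$, solve \eqref{mode} with the data $\hat\Psi_0(\xi)$, and define $S(t)\Psi_0$ as the inverse Fourier transform of $(y,y',y'')(t)$.

\begin{proposition}\label{Prop:Linear}
For $\Psi_0\in\HH$, the map $t\mapsto S(t)\Psi_0$ is continuous from $[0,\infty)$ to $\HH$, and
\begin{equation}\label{linear_energy}
\sup_{t\ge0}\|S(t)\Psi_0\|_\HH+\Big(\int_0^\infty|S(t)\Psi_0|_*^2\dd t\Big)^{1/2}\le C_0\|\Psi_0\|_\HH
\end{equation}
with a constant $C_0$ independent of $\Psi_0$. If $\Lambda(\Psi_0)<\infty$, then also
\begin{equation}\label{linear_decay}
\|S(t)\Psi_0\|_\HH\lesssim(1+t)^{-\frac n4}\Lambda(\Psi_0),\qquad
|S(t)\Psi_0|_*\lesssim(1+t)^{-\frac n4-\frac12}\Lambda(\Psi_0).
\end{equation}
\end{proposition}

\begin{proof}
Let $U$ and $w$ belong to $S(t)\Psi_0$, and let $U_0$ belong to $\Psi_0$. Since $|\hat U|=|u|$, Proposition~\ref{Prop:Mode} gives
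\[
|\hat U|\lesssim e^{-\eps t}|\hat U_0|,\qquad
|\xi||\hat U|+|\hat w|\lesssim|\xi|e^{-\eps t}|\hat U_0|+e^{-t/\tau}|\hat\psi_2| .
\]
Continuity follows by dominated convergence. Estimate \eqref{linear_energy} follows from Plancherel's theorem and the identity $\int_0^\infty|\xi|^2e^{-2\eps t}\dd t=\max\{1,|\xi|^2\}/(2\kappa)$. Finally, splitting at $|\xi|=1$, we have for $j\in\{0,1\}$
\[
\begin{aligned}
\big\||\xi|^je^{-\eps t}\hat U_0\big\|_{L^2}
&\lesssim\big\||\xi|^je^{-\kappa|\xi|^2t}\big\|_{L^2(|\xi|\le1)}\|U_0\|_{L^1}+e^{-\kappa t}\|\nabla^jU_0\|_{L^2}\\
&\lesssim(1+t)^{-\frac n4-\frac j2}\Lambda(\Psi_0),
\end{aligned}
\]
which proves \eqref{linear_decay}.
\end{proof}

\section{Local solvability of the JMGT equation with memory}\label{Sec:Local}

\subsection{The integral equation}
For $\Psi=(\psi,v,w)$ and $\tilde\Psi=(\tilde\psi,\tilde v,\tilde w)$ in $C(I_T;\HH)$, define the bilinear maps
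\[
F(\Psi,\tilde\Psi)=\Big(0,\,0,\,\frac{2k}{\tau}v\tilde w\Big),\qquad
\mathcal B(\Psi,\tilde\Psi)(t)=\int_0^tS(t-s)F(\Psi,\tilde\Psi)(s)\dd s .
\]
The vector $U$ associated with $F(\Psi,\tilde\Psi)$ is $(2kv\tilde w,0,0)$. So \eqref{norms} and \eqref{product} give $\Lambda(F(\Psi,\tilde\Psi))\lesssim\|\Psi\|_\HH|\tilde\Psi|_*$. By Proposition~\ref{Prop:Linear}, $\mathcal B(\Psi,\tilde\Psi)$ belongs to $C(I_T;\HH)$, and
\begin{equation}\label{Duhamel_bounds}
\begin{aligned}
\|\mathcal B(\Psi,\tilde\Psi)(t)\|_\HH&\lesssim\int_0^t(1+t-s)^{-\frac n4}\,\|\Psi(s)\|_\HH\,|\tilde\Psi(s)|_*\dd s,\\
|\mathcal B(\Psi,\tilde\Psi)(t)|_*&\lesssim\int_0^t(1+t-s)^{-\frac n4-\frac12}\,\|\Psi(s)\|_\HH\,|\tilde\Psi(s)|_*\dd s .
\end{aligned}
\end{equation}

A function $\Psi\in C(I_T;\HH)$ comes from a solution of \eqref{JMGT}, \eqref{data} if and only if
\begin{equation}\label{integral}
\Psi=S(\cdot)\Psi_0+\mathcal B(\Psi,\Psi).
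\end{equation}
To see this, write the equation as the system
\[
\psi_t=v,\qquad v_t=w,\qquad \tau w_t=-w+c^2\Delta\psi+b\Delta v-g*\Delta\psi+2kvw .
\]
The right-hand sides are continuous in $H^2$, $H^1$, and $L^2$, respectively. Thus a solution in the class \eqref{class} is the same as a solution $\Psi\in C(I_T;\HH)$ of the time-integrated system, with the additive constant in $\psi$ fixed by $\psi(t)=\psi_0+\int_0^tv\dd s$. After the Fourier transform, the integrated system is, for almost every $\xi$, the Volterra system corresponding to \eqref{mode} with the locally integrable source $\widehat{F(\Psi,\Psi)}(\cdot,\xi)$. By \eqref{VoC}, it is equivalent to \eqref{integral}.

\subsection{Existence and uniqueness}
For $0<T\le\infty$, let $X_T$ be the Banach space of all $\Psi\in C(I_T;\HH)$ for which
\[
\|\Psi\|_{X_T}=\sup_{t\in I_T}\|\Psi(t)\|_\HH+\Big(\int_0^T|\Psi(t)|_*^2\dd t\Big)^{1/2}
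\]
is finite. The function $s\mapsto\|\Psi(s)\|_\HH|\tilde\Psi(s)|_*$ has $L^2(0,T)$ norm at most $\|\Psi\|_{X_T}\|\tilde\Psi\|_{X_T}$. Apply the Cauchy--Schwarz inequality to the first line of \eqref{Duhamel_bounds}, and Young's convolution inequality to the second. This gives
\begin{equation}\label{bilinear}
\|\mathcal B(\Psi,\tilde\Psi)\|_{X_T}\le C_1\,\omega(T)\,\|\Psi\|_{X_T}\|\tilde\Psi\|_{X_T},
\end{equation}
where $C_1>0$ does not depend on $T$ and
\[
\omega(T)=\Big(\int_0^T(1+t)^{-\frac n2}\dd t\Big)^{1/2}+\int_0^T(1+t)^{-\frac n4-\frac12}\dd t\ \le\ \sqrt T+T .
\]

\begin{theorem}\label{Thm:Local}
Let $n\in\{2,3\}$ and $\Psi_0\in\HH$. Suppose that $T\in(0,\infty]$ satisfies $\omega(T)<\infty$ and
\begin{equation}\label{smallness}
8C_0C_1\,\omega(T)\,\|\Psi_0\|_\HH\le1 .
\end{equation}
Then \eqref{JMGT}, \eqref{data} has a unique solution on $I_T$, and $\|\Psi\|_{X_T}\le2C_0\|\Psi_0\|_\HH$. In particular, for arbitrary $\Psi_0\in\HH$, a unique solution exists up to a positive time that depends on the data only through $\|\Psi_0\|_\HH$.
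\end{theorem}

\begin{proof}
Put $L=C_0\|\Psi_0\|_\HH$, and consider $\Psi\mapsto S(\cdot)\Psi_0+\mathcal B(\Psi,\Psi)$ on the closed ball of radius $2L$ in $X_T$. By \eqref{linear_energy}, \eqref{bilinear}, and \eqref{smallness}, its values have norm at most $L+4C_1\omega(T)L^2\le2L$. Since
\[
\mathcal B(\Psi,\Psi)-\mathcal B(\tilde\Psi,\tilde\Psi)=\mathcal B(\Psi-\tilde\Psi,\Psi)+\mathcal B(\tilde\Psi,\Psi-\tilde\Psi),
\]
its Lipschitz constant is at most $4C_1\omega(T)L\le1/2$. Banach's fixed-point theorem provides a solution of \eqref{integral} in the ball.

If $\Psi$ and $\tilde\Psi$ are any two solutions with the same data, the last identity and \eqref{Duhamel_bounds} give
\[
\|(\Psi-\tilde\Psi)(t)\|_\HH\lesssim\int_0^t\big(\|\Psi\|_\HH+\|\tilde\Psi\|_\HH\big)\|\Psi-\tilde\Psi\|_\HH\dd s .
\]
They coincide by Gronwall's inequality.
\end{proof}

\section{Global solvability in $\R^3$}\label{Sec:Global}

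In three dimensions, the same theorem applies with $T=\infty$.

\begin{theorem}\label{Thm:Global}
Let $n=3$, $b>\tau c^2$, and $k\in\R$, and let $g$ satisfy \textup{(G1)--(G4)}. There is $\delta_0>0$ with the following property. If
\[
\psi_0\in\dot H^1(\R^3),\quad\Delta\psi_0\in L^2(\R^3),\quad\psi_1\in H^2(\R^3),\quad\psi_2\in H^1(\R^3),
\]
and $\|\Psi_0\|_\HH\le\delta_0$, then \eqref{JMGT}, \eqref{data} has a unique global solution. It satisfies
\[
\Psi\in C([0,\infty);\HH),\qquad(\psi,v,w)\in C^1([0,\infty);\dot H^1\times H^1\times L^2),
\]
and
\begin{equation}\label{global_bound}
\sup_{t\ge0}\|\Psi(t)\|_\HH+\Big(\int_0^\infty|\Psi(t)|_*^2\dd t\Big)^{1/2}\le2C_0\|\Psi_0\|_\HH .
\end{equation}
\end{theorem}

\begin{proof}
For $n=3$, we have $\omega(\infty)=\sqrt2+4$. Apply Theorem~\ref{Thm:Local} with $T=\infty$ and $\delta_0=(8C_0C_1\omega(\infty))^{-1}$. The regularity is contained in \eqref{class}.
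\end{proof}

\begin{remark}[On the history variable]
The results of~\cite{NS} are stated with a fourth unknown,
\[
\eta(t,s)=\psi(t)-\mathbf 1_{\{s\le t\}}\psi(t-s)=\int_{(t-s)_+}^tv\dd t'+\mathbf 1_{\{s>t\}}\psi_0 ,
\]
measured by $N(t)^2=\int_0^\infty(-g'(s))\|\nabla\eta(t,s)\|_{H^1}^2\dd s$. Its properties follow from those of $\psi$.

Since $-g'\ge0$ has integral $g(0)$, the first formula and dominated convergence show that $t\mapsto\eta(t,\cdot)$ is continuous in this norm, with $\sup N\lesssim\|\Psi\|_{X_T}$. The second formula gives
\[
\|\nabla\eta(\cdot,s)\|_{L^2(0,T;H^1)}\le s\|\nabla v\|_{L^2(0,T;H^1)}+\sqrt s\,\|\nabla\psi_0\|_{H^1},
\]
and so $\|N\|_{L^2(0,T)}\lesssim\|\Psi\|_{X_T}$, because $g$ decays exponentially. Together with \eqref{norms}, this bounds both the energy and the dissipation norms of~\cite{NS} by a multiple of $\|\Psi_0\|_\HH$. Their initial energy is equivalent to $\|\Psi_0\|_\HH^2$. Thus Theorem~\ref{Thm:Global} contains \cite[Theorem 6.2]{NS}, and Theorem~\ref{Thm:Local} gives the existence, uniqueness, and energy bounds of \cite[Theorems 5.1 and 6.1]{NS}.

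Those two local theorems also place $\eta$ in the domain of the translation generator, which requires $\eta|_{s=0}=0$. We make no such claim. It fails at $t=0$ unless $\psi_0=0$, as is pointed out in \cite[Section 6]{CLP}.
\end{remark}

\section{Decay rates in $\R^3$}\label{Sec:Decay}

It remains to insert the bound \eqref{global_bound} into \eqref{Duhamel_bounds}. Below, $U_0$ denotes the initial value of $U$.

\begin{theorem}\label{Thm:Decay}
There is $\delta_1\in(0,\delta_0]$ with the following property. In the setting of Theorem~\ref{Thm:Global}, assume that $\|\Psi_0\|_\HH\le\delta_1$ and $U_0\in L^1(\R^3)$, and put
\[
\Lambda_0=\|\psi_2\|_{L^2}+\|U_0\|_{L^1}+\|U_0\|_{H^1}.
\]
Then the global solution satisfies, for all $t\ge0$,
\[
\begin{aligned}
\|U(t)\|_{L^2}+\|v(t)\|_{L^2}&\lesssim\Lambda_0(1+t)^{-3/4},\\
\|\nabla U(t)\|_{L^2}+\|w(t)\|_{L^2}&\lesssim\Lambda_0(1+t)^{-5/4}.
\end{aligned}
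\]
\end{theorem}

\begin{proof}
Note that $\Lambda_0\approx\Lambda(\Psi_0)$. For finite $T$, the number
\[
M(T)=\sup_{0\le t\le T}(1+t)^{5/4}|\Psi(t)|_*
\]
is finite by continuity. By \eqref{global_bound},
\begin{equation}\label{source_decay}
\|\Psi(s)\|_\HH|\Psi(s)|_*\le2C_0\delta_1M(T)(1+s)^{-5/4},\qquad0\le s\le T .
\end{equation}
We estimate \eqref{integral} using \eqref{linear_decay}, the second line of \eqref{Duhamel_bounds}, and \eqref{convolution} with $p=5/4$. The result is
\[
M(T)\le C\Lambda_0+C\delta_1M(T),
\]
with $C$ independent of $T$ and $\delta_1$. Choose $\delta_1\le1/(2C)$. Then $M(T)\le2C\Lambda_0$ for every $T$, which is the second assertion.

The right-hand side of \eqref{source_decay} is now $\lesssim\Lambda_0(1+s)^{-5/4}$. The first line of \eqref{Duhamel_bounds}, together with \eqref{linear_decay} and \eqref{convolution} for $p=3/4$, gives $\|\Psi(t)\|_\HH\lesssim\Lambda_0(1+t)^{-3/4}$. In view of \eqref{norms}, this proves the first assertion.
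\end{proof}

\begin{remark}[On the smallness assumption]
These are the rates of \cite[Theorem 7.1]{NS}, where all of $\Lambda_0$ is assumed to be small. Here $\|U_0\|_{L^1}$ only has to be finite, because the inequality for $M(T)$ is linear.
\end{remark}

\end{document}
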